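\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ep}{\varepsilon}

\title{Fast Dynamo Action and Alfv\'enic Attractors\\ in Shell Models for Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two theorems on the three-dimensional magnetohydrodynamic (MHD) Gledzer--Ohkitani--Yamada (GOY) model with infinitely many shells. First, \emph{every} nonzero steady flow of finite enstrophy is a fast dynamo, with explicit bounds on the growth rate. Second, for a particular constant force on two velocity shells, and for all small equal values $\nu$ of viscosity and resistivity, an open set of solutions converges to steady states whose reduced cross helicity is within $O(\nu^4)$ of $\pm1$. This order is optimal among all solutions and all constant forces on the velocity.
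\end{abstract}

\section{Introduction}

A shell model keeps one velocity amplitude and one magnetic amplitude for each of a geometric sequence of wavenumbers. Neighbouring amplitudes are coupled so as to respect the quadratic invariants of the fluid equations. Such models reach Reynolds numbers far beyond those of direct simulation and are widely used in dynamo theory (see \cite{PSF} for a review).

The MHD GOY model of Frick and Sokoloff \cite{FS} has two striking dynamical properties, which Giuliani \cite{G} described on the basis of simulations (see also \cite{GC}). A weak magnetic field grows when the third ideal invariant has no definite sign. Under constant forcing, velocity and magnetic field then align and the cascade stops. To our knowledge, later work on both effects in this model has been numerical or phenomenological. The rigorous results we know on steady states of MHD shell models \cite{DF,DHPZ} concern nearest neighbour interactions.

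Here both effects are established analytically, without truncation. Dynamo action is proved for all steady flows at once, at a rate that does not vanish with the resistivity. Aligned attractors are proved to exist at arbitrarily large Reynolds number, and the best possible order of alignment is found. The first result does not cover turbulent flows. The second is local in phase space and uses a special force.

Section 2 gives the equations and their invariants. Section 3 deals with dynamo action. The aligned states are constructed in section 4, and their stability is proved in section 5. Section 6 contains the conclusions.

\section{Equations and ideal invariants}

Let $k_n=k_0\lambda^n$ with $\lambda>1$. The complex amplitudes $u_n,b_n$, $n\ge1$, obey
\begin{align}
\dot u_n={}&-\nu k_n^2u_n+f_n+ik_n\Big\{(u_{n+1}u_{n+2}-b_{n+1}b_{n+2})
-\frac{\delta}{\lambda}(u_{n-1}u_{n+1}-b_{n-1}b_{n+1})\nonumber\\
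&\qquad-\frac{1-\delta}{\lambda^2}(u_{n-2}u_{n-1}-b_{n-2}b_{n-1})\Big\}^*,\label{u}\\
\dot b_n={}&-\eta k_n^2b_n+ik_n\Big\{(1-\delta-\delta_m)(u_{n+1}b_{n+2}-b_{n+1}u_{n+2})\nonumber\\
&\qquad+\frac{\delta_m}{\lambda}(u_{n-1}b_{n+1}-b_{n-1}u_{n+1})
+\frac{1-\delta_m}{\lambda^2}(u_{n-2}b_{n-1}-b_{n-2}u_{n-1})\Big\}^*.\label{b}
\end{align}
Amplitudes with $n\le0$ are zero. We write $\|\cdot\|$ for the $\ell^2$ norm, $e_n$ for the unit vectors and $K=\mathrm{diag}(k_n)$. The space with norm $\|K^s\cdot\|$ is denoted by $H^s$. The quadratic terms are bounded from $\ell^2\times\ell^2$ to $H^{-1}$ and from $H^1\times\ell^2$ to $\ell^2$. For $\nu,\eta>0$ and $f\in\ell^2$, semilinear parabolic theory \cite{H} and the energy balance therefore give a unique global solution for all data of finite energy.

With $Z^\pm=u\pm b$, the nonlinear terms conserve $E^\pm=\|Z^\pm\|^2/4$. The reduced cross helicity is
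\[
h_R=\frac{E^+-E^-}{E^++E^-},
\]
with $h_R=0$ for the zero state. The \emph{3D--like models} have
\[
\delta=1-\frac1\mu,\qquad \delta_m=\frac1{1+\mu},\qquad \mu=\lambda^\alpha,\quad\alpha>0,
\]
and also conserve the magnetic helicity $\sum(-1)^nk_n^{-\alpha}|b_n|^2$. The \emph{3D model} of \cite{FS,G} is the case $\lambda=2$, $\alpha=1$.

We shall need slightly more than the conservation of helicity. The contribution of the triad $(n,n+1,n+2)$ to $\sum(-1)^nk_n^{-\alpha}b_n^*\dot b_n$ is a multiple of the conjugate of
\[
b_n(u_{n+1}b_{n+2}-b_{n+1}u_{n+2})-b_{n+1}(u_nb_{n+2}-b_nu_{n+2})+b_{n+2}(u_nb_{n+1}-b_nu_{n+1}).
\]
This vanishes as a complex number. The real part gives the helicity balance. For the 3D model the imaginary part gives
\begin{equation}\label{id}
\Im\sum_n(-1)^nk_n^{-1}b_n^*\dot b_n=0\qquad\text{for all }u,b\in H^1,
\end{equation}
where $\dot b_n$ stands for the right side of (\ref{b}).

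\section{Dynamo action of steady flows}

In the 2D--like models the third invariant is $\sum k_n^{-\alpha}|b_n|^2$. It decays at least like $e^{-2\eta k_1^2t}$ whatever the flow, which is the shell version of Zeldovich's antidynamo theorem \cite{FS,GC}. For the 3D model, magnetic growth was observed in \cite{FS} and attributed in \cite{GC,G} to the indefinite sign of the invariant. Thresholds and growth rates were later computed in \cite{SP,SMP}; in \cite{SP} the induction equation is also viewed as an eigenvalue problem. For the true induction equation on the three-torus, smooth steady fast dynamos have recently been constructed \cite{CSV}. We show that in the shell model no construction is needed.

Fix a steady flow $u\in H^1$ in a 3D--like model, and put
\[
x_n=k_nu_n,\qquad \beta_n=\mu^{-n/2}b_n,\qquad \tau=\lambda\sqrt\mu,\qquad g=\frac1{\lambda(1+\mu)}.
\]
Equation (\ref{b}) becomes $\dot\beta=(L-\eta K^2)\beta$, where $L=P+Q$ and
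\begin{equation}\label{PQ}
\begin{aligned}
(P\beta)_n&=ig\,(p_n\beta_{n+1}+p_{n-1}\beta_{n-1})^*,& p_n&=\tau x_{n-1}-\tau^{-1}x_{n+2},\\
(Q\beta)_n&=ig\,(q_n\beta_{n+2}-q_{n-2}\beta_{n-2})^*,& q_n&=x_{n+1}.
\end{aligned}
\end{equation}
These are linear operators on $\ell^2$ regarded as a real Hilbert space. Spectra refer to its complexification.

Let $\gamma(u,\eta)$ be the largest real part of the spectrum of $L-\eta K^2$. For $\eta>0$ the spectrum consists of eigenvalues. Since $L$ is bounded on every $H^s$, the eigenvectors belong to every $H^s$. Thus $\gamma(u,\eta)$ is also the growth rate of $b$ in the energy norm. The flow is a \emph{fast dynamo} if $\liminf_{\eta\to0}\gamma(u,\eta)>0$.

\begin{theorem}\label{T1}
Suppose that $\tau=\lambda^{1+\alpha/2}>(1+\sqrt5)/2$. Then every nonzero $u\in H^1$ is a fast dynamo. More precisely, $\gamma(u',\eta)\to\gamma(u,0)>0$ as $\eta\to0$ and $u'\to u$ in $H^1$, and
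\begin{equation}\label{rate}
g\,\frac{(\tau-\tau^{-1})^2-1}{\tau+\tau^{-1}}\;\frac{\sum k_n^2|u_n|^2}{\sum k_n|u_n|}
\le\gamma(u,0)\le 2g(\tau+\tau^{-1})\max_nk_n|u_n|.
\end{equation}
\end{theorem}

The lower bound is read as zero if its denominator diverges. For $\alpha=1$ the hypothesis holds for all $\lambda\ge1.38$, which includes the usual spacings $2$ and $(1+\sqrt5)/2$. For the 3D model the two constants in (\ref{rate}) may be replaced by $0.26$ and $1.07$.

The limit of small resistivity is handled by a standard perturbation argument. Write $\gamma(T)$ for the supremum of the real parts of the spectrum of an operator $T$.

\begin{lemma}\label{L1}
Let $L_j\to L$ in norm, with $L$ compact and $\gamma(L)>0$. Let $D_j\ge0$ be diagonal operators, each entry of which tends to zero. Then $\gamma(L_j-D_j)\to\gamma(L)$.
\end{lemma}

\begin{proof}
For $\Re\zeta>0$ the operator $R_j=(\zeta+D_j)^{-1}$ has norm at most $1/|\zeta|$ and tends strongly to $1/\zeta$. As $L$ is compact, $R_jL_j\to L/\zeta$ in norm, locally uniformly in $\zeta$. Now
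\[
\zeta-L_j+D_j=(\zeta+D_j)(1-R_jL_j).
\]
For large $j$ this is invertible when $\Re\zeta>0$ and $|\zeta|>2\|L\|$. It is also invertible on any given compact subset of the right half plane that avoids the spectrum of $L$. Hence $\limsup\gamma(L_j-D_j)\le\gamma(L)$.

On such a compact set the inverses are uniformly bounded and converge strongly to $(\zeta-L)^{-1}$. Integrate them over a small circle around a leading eigenvalue of $L$. The resulting spectral projections converge strongly to a nonzero projection, so the circle encloses spectrum of $L_j-D_j$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The map $\beta\mapsto i(p\beta)^*$ of $\mathbb C=\mathbb R^2$ is symmetric, and both its singular values equal $|p|$. So $P$ is symmetric and $Q$ is antisymmetric, with Hilbert--Schmidt norms
\[
\|P\|_{HS}^2=4g^2\sum_{n\ge1}|p_n|^2,\qquad \|Q\|_{HS}^2=4g^2\sum_{n\ge1}|q_n|^2 .
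\]
The sequence $(x_{n-1})_{n\ge1}$ has norm exactly $\|x\|$. Hence $\|p\|\ge(\tau-\tau^{-1})\|x\|$, while $\|q\|\le\|x\|$. It follows that
\begin{equation}\label{trace}
\tr L^2=\|P\|_{HS}^2-\|Q\|_{HS}^2\ge4g^2\big[(\tau-\tau^{-1})^2-1\big]\|x\|^2>0 .
\end{equation}
This compares stretching with rotation, as the Okubo--Weiss criterion does for a velocity gradient.

Let $\Lambda_j$ be the nonzero eigenvalues of $L$, repeated by algebraic multiplicity. By Lidskii's theorem, the trace of a trace class operator is the sum of its eigenvalues \cite{S}. Therefore
\[
\sum_j(\Re\Lambda_j)^2\ge\Re\sum_j\Lambda_j^2=\tr L^2>0 .
\]
With $J=\mathrm{diag}((-1)^n)$ we have $JLJ=-P+Q=-L^T$, so the spectrum is symmetric under $\Lambda\to-\Lambda$. Thus $\gamma(u,0)=\max|\Re\Lambda_j|>0$, and Lemma \ref{L1} gives the convergence.

Triangularizing $L$ on its generalized eigenvectors gives orthonormal vectors $\phi_j$ with $\Re\Lambda_j=\langle P\phi_j,\phi_j\rangle$. So $\sum|\Re\Lambda_j|$ is at most the trace norm of $P$, which is at most $4g\sum|p_n|$. Consequently
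\[
\tr L^2\le\gamma(u,0)\cdot4g(\tau+\tau^{-1})\sum|x_n|,
\]
and (\ref{trace}) gives the lower bound. The upper bound follows from $\gamma(u,0)\le\|P\|\le2g\max|p_n|$.
\end{proof}

\begin{corollary}
Assume the hypothesis of Theorem \ref{T1}.

(i) For every constant force $0\ne f\in\ell^2$ and every $\nu>0$ there are $c,\eta_0>0$ such that, for $\eta<\eta_0$, all steady states with $b=0$ have a magnetic instability of rate at least $c$.

(ii) Fix $C\ge1$ and $0<\vartheta<1$. Among the flows with $|x_n|\le C\vartheta^{|n-m|}|x_m|$ for some $m$ and all $n$, the ratio $\gamma(u,\eta)/\gamma(u,0)$ tends to $1$ uniformly as $|u_m|/(\eta k_m)\to\infty$.
\end{corollary}

\begin{proof}
(i) The energy balance bounds these steady states in $H^1$, and (\ref{u}) then bounds them in $H^2$. They form a compact subset of $H^1\setminus\{0\}$, on which the convergence in Theorem \ref{T1} is uniform.

(ii) Take any sequence of such flows with $|u_m|/(\eta k_m)\to\infty$. Divide the operators by $|x_m|$, shift the index by $m$ and extend them by zero to $\ell^2(\mathbb Z)$. Along a subsequence the operators $L$ converge in Hilbert--Schmidt norm. The limit satisfies $\tr L^2>0$ and $JLJ=-L^T$, so it has $\gamma(L)>0$. Apply Lemma \ref{L1} with and without the resistive term.
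\end{proof}

For example, take a steady flow with arbitrary phases, a Kolmogorov spectrum of dissipation rate $\epsilon_d$, and an exponential cutoff at $k_m\asymp(\epsilon_d/\nu^3)^{1/4}$. By (ii) and (\ref{rate}), its growth rate is of order $(\epsilon_d/\nu)^{1/2}$ once $\nu/\eta$ exceeds a constant independent of the Reynolds number.

In the Sabra version of the model no condition on $\tau>1$ is needed. There
\begin{align*}
(P\beta)_n&=ig\big(\tau x_{n-1}^*\beta_{n+1}-\tau x_{n-2}\beta_{n-1}-\tau^{-1}x_{n+2}\beta_{n+1}^*-\tau^{-1}x_{n+1}\beta_{n-1}^*\big),\\
(Q\beta)_n&=ig\big(x_{n+1}^*\beta_{n+2}+x_{n-1}\beta_{n-2}\big).
\end{align*}
The linear and antilinear parts of $P$ are orthogonal in the Hilbert--Schmidt product. Hence $\tr L^2\ge4g^2(\tau^2-1)\|x\|^2$, and the same proof shows that every nonzero steady flow in $H^1$ is a fast dynamo.

Steadiness cannot simply be dropped. For the flow $u\cos t$ the ideal propagator is $\exp(L\sin t)$, which is periodic.

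\section{Aligned states under constant forcing}

Simulations of the 3D model with a constant force on the velocity show $h_R$ approaching $\pm1$ \cite{GC,G,FBGLS}. A similar state of the full MHD equations is the Archontis dynamo, whose stability has been observed numerically \cite{CG1,GPZ}. Cameron and Galloway \cite{CG1,CG2} noted that aligned steady states can be built from a marginal kinematic dynamo by adding to the flow a large multiple of its magnetic mode. Our construction starts from this idea. The work lies in keeping the force independent of $\nu$ and in proving stability.

From now on we consider the 3D model with $\nu=\eta$ and a constant force $f\in\ell^2$. The Grashof number is $\Gr=\|f\|/(\nu^2k_1^3)$.

\begin{theorem}\label{T2}
(a) For any force with $\Gr\ge2$, every solution satisfies
\[
\limsup_{t\to\infty}\,(1-|h_R|)\ge4\,\Gr^{-2}.
\]
(b) Let $f$ act only on shells $2$ and $3$, with arbitrary phases and $5|f_3|=7\sqrt2\,|f_2|$. For every sufficiently large $\Gr$ there is a steady state such that, as $\Gr\to\infty$,
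\begin{equation}\label{asym}
\|Z^+\|\sim\frac{\|f\|}{\sqrt{82}\,\nu k_1^2},\qquad \|Z^-\|\sim12\sqrt2\,\nu k_1,\qquad 1-h_R\sim47232\,\Gr^{-2}.
\end{equation}
It is Lyapunov stable in the energy norm and lies on a smooth curve of steady states. Every solution starting close enough to it converges exponentially to a point of this curve.

(c) For each such $\Gr$, a nearby curve with the same stability properties exists after any sufficiently small change of $f\in\ell^2$, $\nu$ and $\eta$.
\end{theorem}

The symmetry $b\to-b$ gives a second attractor with $h_R$ near $-1$. For a fixed force $\Gr^{-2}$ is proportional to $\nu^4$. So $h_R$ never converges to $\pm1$, and the states in (b) reach the smallest possible order of misalignment.

\begin{proof}[Proof of (a)]
The energy balance gives $\limsup(\|u\|^2+\|b\|^2)\le\nu^2k_1^2\Gr^2$. Also
\[
1-|h_R|=\frac{\min_\pm\|Z^\pm\|^2}{\|u\|^2+\|b\|^2}.
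\]
Suppose that (a) fails. After changing the sign of $b$ if necessary, we have $h_R\ge c>0$ and $\|Z^-\|\le2\nu k_1$ for all large $t$.

Equation (\ref{b}) is unchanged when $u$ is replaced by $Z^-=u-b$. We may therefore use (\ref{PQ}) with $x_n=k_nZ_n^-$, $\tau=2\sqrt2$ and $g=1/6$. Then $|p_n|\le4\sqrt2\,\nu k_1k_n\le2\sqrt2\,\nu k_nk_{n+1}$, and
\[
\frac12\frac{d}{dt}\|\beta\|^2\le\frac13\sum|p_n||\beta_n||\beta_{n+1}|-\nu\|K\beta\|^2
\le-\Big(1-\frac{2\sqrt2}3\Big)\nu\|K\beta\|^2 .
\]
Hence $\|b\|^2$ is integrable in time. So is $\|u\|^2$, because $h_R\ge c$ implies $\|u\|\le2\|b\|/c$. The long time average of (\ref{u}) now gives $f_n=0$ for all $n$, a contradiction.
\end{proof}

We turn to (b). Measure time in units of $1/(\nu k_1^2)$ and put
\[
(Z^+,Z^-)=-12i\nu k_1\,(z,w),\qquad f=-12i\nu^2k_1^3\,\varphi .
\]
The equations become
\begin{equation}\label{zw}
\dot z=(M(w)z)^*-Dz+\varphi,\qquad \dot w=(M(z)w)^*-Dw+\varphi .
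\end{equation}
Here $D=\mathrm{diag}(4^{n-1})$, and $M(w)$ is the antisymmetric matrix whose nonzero entries above the diagonal are
\[
M_{n,n+1}=2^{n-2}(10w_{n+2}-w_{n-1}),\qquad M_{n,n+2}=7\cdot2^{n-1}w_{n+1}.
\]
Multiplication of shell $n$ by $e^{i\psi_n}$, with $\psi_n+\psi_{n+1}+\psi_{n+2}=0$, preserves the form of (\ref{zw}). Since $\psi_2$ and $\psi_3$ are free, we may assume
\[
\varphi=G\,(5\sqrt2\,e_2+14e_3),\qquad \Gr=12\sqrt{246}\,G .
\]
Let $\ep=1/G$. We look for a real steady state of the form
\begin{equation}\label{ans}
\begin{aligned}
z&=G(\sqrt2\,e_2+e_3)+(A_1,\ \ep A_2,\ \ep A_3,\ A_4,\ \ep A_5,\ \ep A_6,\dots),\\
w&=\sqrt2\,e_1+(\ep^2Y_1,\ \ep Y_2,\ \ep Y_3,\ \ep^2Y_4,\ \ep Y_5,\ \ep Y_6,\dots).
\end{aligned}
\end{equation}
The flow $\sqrt2\,e_1$ is a marginal dynamo with magnetic mode $\sqrt2\,e_2+e_3$, and all terms of order $G$ in (\ref{zw}) cancel.

Divide the right sides of (\ref{zw}) by $\ep$ in all shells except $n=1,4$. This defines a polynomial map $F(\ep,A,Y)$ from $\mathbb R\times H^2\times H^2$ to $\ell^2\times\ell^2$, all sequences being real. At $\ep=0$ its components are
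\begin{equation}\label{red}
\begin{aligned}
F^z_1&=7Y_2+5\sqrt2Y_3-A_1,\\
F^z_2&=10Y_4-Y_1-\sqrt2A_3+T_3-4A_2,\\
F^z_3&=\sqrt2(Y_1-10Y_4+A_2)+T_4-16A_3,\\
F^z_4&=2Y_2-14\sqrt2Y_3-20Y_5-64A_4,\\
F^z_5&=-28Y_4+A_4(4Y_3-40Y_6)-256A_5,\\
F^z_6&=-56A_4Y_5-1024A_6,\\[3pt]
F^w_1&=5Y_2+7\sqrt2Y_3-\sqrt2,\\
F^w_2&=14Y_4-5Y_1-5\sqrt2A_3+T_1-4Y_2,\\
F^w_3&=-\sqrt2(7Y_1+2Y_4+7A_2)+T_2-16Y_3,\\
F^w_4&=-14Y_2+2\sqrt2Y_3-4Y_5,\\
F^w_5&=4Y_4+T_5-256Y_5,\\
F^w_6&=8A_4Y_5-1024Y_6,
\end{aligned}
\end{equation}
and $(F^z_n,F^w_n)=-4^{n-1}(A_n,Y_n)$ for $n\ge7$. The last term of each row except $F_4^w$ is the viscous one. We have abbreviated
\begin{gather*}
T_1=(10A_4-A_1)Y_3,\qquad T_2=(A_1-10A_4)Y_2+28A_4Y_5,\qquad T_3=(14A_4-5A_1)Y_3,\\
T_4=-(7A_1+2A_4)Y_2+20A_4Y_5,\qquad T_5=-A_4(28Y_3+8Y_6).
\end{gather*}

One elimination will be used twice. For $\sigma=\pm1$, consider
\begin{equation}\label{four}
\begin{aligned}
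\sigma(5y_1-14y_4+5\sqrt2a_3)&=r_1,& (\Lambda+4)a_2+\sigma(y_1-10y_4+\sqrt2a_3)&=r_3,\\
\sigma\sqrt2(7y_1+2y_4+7a_2)&=r_2,& (\Lambda+16)a_3-\sigma\sqrt2(y_1-10y_4+a_2)&=r_4.
\end{aligned}
\end{equation}
The first equation determines $y_1$. With $V=\sigma y_4$, the others are then equivalent to
\begin{equation}\label{three}
\begin{aligned}
(\Lambda+4)a_2&=\tfrac{36}5V+r_3-\tfrac15r_1,\\
(\Lambda+16)\sqrt2a_3&=-\tfrac{144}7V+\sqrt2\,(r_4+\tfrac17r_2),\\
\sigma(\sqrt2a_3-a_2)&=\tfrac{108}{35}V+\tfrac15r_1-\tfrac{\sqrt2}{14}r_2 .
\end{aligned}
\end{equation}

We first solve $F(0,A,Y)=0$. Put $Y_5=s$ with $|s|\le0.01$. The rows $F^w_1$, $F^w_4$, $F^z_1$, $F^z_4$, $F^w_6$ give
\[
Y_2=\frac{\sqrt2-14s}{54},\quad Y_3=\frac{7+5\sqrt2s}{54},\quad A_1=\frac{7\sqrt2-8s}9,\quad
A_4=-\frac{\sqrt2+13s}{36},\quad Y_6=\frac{A_4s}{128}.
\]
In particular,
\begin{equation}\label{box}
|Y_2|\le0.029,\quad|Y_3|\le0.131,\quad1.09\le A_1\le1.11,\quad|A_4|\le0.043,\quad|Y_6|\le10^{-5}.
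\end{equation}
The four rows of shells $2$ and $3$ are (\ref{four}) for the unknowns $Y_1,Y_4,A_2,A_3$, with $\sigma=1$, $\Lambda=0$ and $r=(T_1-4Y_2,\,T_2-16Y_3,\,T_3,\,T_4)$. By (\ref{three}) they have a unique solution, and
\[
\tfrac{216}{35}Y_4=-\tfrac3{20}r_1+\tfrac{9\sqrt2}{112}r_2-\tfrac14r_3+\tfrac{\sqrt2}{16}r_4 .
\]
From (\ref{box}) we get $|r_i|\le3$ and $|T_5|\le0.2$. Hence $|Y_4|\le0.3$ and $|4Y_4+T_5|\le1.4<2.56$. So $F_5^w$, a continuous function of $s$, changes sign on $[-0.01,0.01]$. We fix a zero $s$ and determine the remaining unknowns from the remaining rows.

Next we linearize (\ref{red}) at this solution, with increments $(a,y)$. Let $d_\sigma F$ be the derivative with every nonviscous term multiplied by $\sigma=\pm1$. The \emph{slow eigenvalue problem} is
\begin{equation}\label{slow}
\Lambda a_n=d_\sigma F^z_n\ \ (n\ge1),\qquad \Lambda y_n=d_\sigma F^w_n\ \ (n\ne1,4),\qquad 0=d_\sigma F^w_n\ \ (n=1,4).
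\end{equation}
For $\sigma=-1$ we add the following condition, which will come from (\ref{id}):
\begin{equation}\label{con}
4a_2-\sqrt2a_3=\rho_6,\qquad \rho_6:=4y_2-\sqrt2y_3+4\sqrt2(A_1-\sqrt2)a_1-A_4a_4/\sqrt2 .
\end{equation}

\begin{lemma}\label{L2}
If $\Re\Lambda\ge0$, the slow eigenvalue problem has only the zero solution, for either sign of $\sigma$.
\end{lemma}

\begin{proof}
The rows of shells $1$ and $4$ give
\[
y_2=-\tfrac7{27}y_5,\quad y_3=\tfrac{5\sqrt2}{54}y_5,\quad(\Lambda+1)a_1=-\tfrac89\sigma y_5,\quad(\Lambda+64)a_4=-\tfrac{208}9\sigma y_5 .
\]
Also $(\Lambda+1024)y_6=8\sigma(A_4y_5+a_4Y_5)$. Thus $|y_2|,|y_3|,|a_1|,|a_4|,|y_6|$ are at most $|y_5|$ times $0.26$, $0.131$, $0.89$, $0.362$, $0.0004$ respectively. Put
\[
\rho_1=\sigma\,dT_1-4y_2,\qquad\rho_2=\sigma\,dT_2-16y_3,\qquad\rho_i=\sigma\,dT_i\quad(i=3,4,5).
\]
By the product rule and (\ref{box}), $|\rho_1|,\dots,|\rho_6|$ are at most $|y_5|$ times $1.9$, $4$, $2.1$, $3.2$, $1.5$, $2.9$.

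Let $\chi=(\Lambda+256)y_5$. Then $|\Lambda y_5|\le|\chi|$ and all $|\rho_i|\le|\chi|/64$. The rows of shells $2$ and $3$ are (\ref{four}) with $r=(\rho_1-\Lambda y_2,\,\rho_2-\Lambda y_3,\,\rho_3,\,\rho_4)$. The row $F_5^w$ reads $4V=\chi-\rho_5$. Therefore
\[
|r_1|\le0.28|\chi|,\quad|r_2|\le0.15|\chi|,\quad|r_3|,|r_4|\le0.016|\chi|,\quad|V-\chi/4|\le0.004|\chi| .
\]
If $\chi=0$, these bounds, (\ref{three}) and the remaining rows force $(a,y)=0$. Otherwise (\ref{three}) becomes
\begin{gather*}
(\Lambda+4)a_2=(\tfrac95+\theta_1)\chi,\qquad(\Lambda+16)\sqrt2a_3=-(\tfrac{36}7+\theta_2)\chi,\\
\sigma(\sqrt2a_3-a_2)=(\tfrac{27}{35}+\theta_3)\chi,
\end{gather*}
with all $|\theta_i|\le0.15$. For $\sigma=1$ we obtain
\[
\frac{27}{35}+\theta_3+\frac{36/7+\theta_2}{\Lambda+16}+\frac{9/5+\theta_1}{\Lambda+4}=0 .
\]
For $\sigma=-1$, condition (\ref{con}) gives $\sqrt2a_3-a_2=3a_2-\rho_6$, and we obtain
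\[
\frac{27}{35}+\theta_3+3\,\frac{9/5+\theta_1}{\Lambda+4}-\frac{\rho_6}\chi=0 .
\]
In both cases the real part of the left side is at least $\frac{27}{35}-0.15\cdot\frac74-\frac1{64}>0$, a contradiction.
\end{proof}

The derivative of $F(0,\cdot)$ is a finite matrix on the first six shells and $-D$ on the others. By Lemma \ref{L2} with $\sigma=1$ and $\Lambda=0$, it is invertible. The implicit function theorem gives a real steady state $(z^\circ,w^\circ)$ of the form (\ref{ans}) for all small $\ep$, with $(A,Y)$ convergent in $H^2\times H^2$ as $\ep\to0$. Thus $\|z^\circ\|^2\sim3G^2$, $\|w^\circ\|^2\to2$ and $1-h_R\sim4/(3G^2)$. This is (\ref{asym}).

\section{Stability of the aligned states}

Since the steady state is real, the real and imaginary parts of a perturbation decouple at linear order. They evolve under $\mathcal A_+$ and $\mathcal A_-$ respectively, where
\[
\mathcal A_\sigma\begin{pmatrix}z'\\w'\end{pmatrix}=
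\begin{pmatrix}\sigma[M(w^\circ)z'+M(w')z^\circ]-Dz'\\ \sigma[M(z^\circ)w'+M(z')w^\circ]-Dw'\end{pmatrix}.
\]
These are bounded perturbations of $-D$ on $\ell^2\times\ell^2$, so they have compact resolvent. Differentiating (\ref{id}) at the steady state gives $\ell\circ\mathcal A_-=0$, where
\[
\ell(z',w')=\sum_n(-2)^{-n}(z_n^\circ-w_n^\circ)(z'_n-w'_n).
\]
In particular, $\mathcal A_-$ is not onto, and zero is one of its eigenvalues.

\begin{lemma}\label{L3}
For large $G$, zero is an algebraically simple eigenvalue of $\mathcal A_+\oplus\mathcal A_-$, and all other eigenvalues have negative real part.
\end{lemma}

\begin{proof}
The range of $\mathcal A_-$ lies in the hyperplane $\ell=0$. It is therefore enough to exclude eigenvectors with $\Re\Lambda\ge0$ for $\mathcal A_+$, and for $\mathcal A_-$ within that hyperplane. Suppose that they exist, with a fixed $\sigma$, along a sequence $\ep\to0$. Following (\ref{ans}), write
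\[
z'=(a_1,\ep a_2,\ep a_3,a_4,\ep a_5,\dots),\qquad w'=\ep\hat y,\qquad\hat y=(\xi_1,y_2,y_3,\xi_4,y_5,\dots),
\]
where $\xi=(\xi_1,\xi_4)=\ep(y_1,y_4)$. For $U=(a,\hat y)$ the eigenvalue problem is
\begin{equation}\label{full}
\Lambda U=(\sigma GN+R_\ep-D)U,
\end{equation}
with $R_\ep$ bounded on $\ell^2\times\ell^2$ uniformly in $\ep$. The matrix $N$ is read off from (\ref{red}). With $\mathbf y=(y_2,y_3,y_5)$ and $\mathbf a=(a_2,a_3,a_5)$, its only nonzero rows are
\[
(NU)_\xi=B\mathbf y,\qquad(NU)_{\mathbf y}=-B^T\xi,\qquad(NU)_{\mathbf a}=C\xi,
\]
where
\[
B=\begin{pmatrix}5&7\sqrt2&0\\-14&2\sqrt2&-4\end{pmatrix},\quad
BB^T=\begin{pmatrix}123&-42\\-42&220\end{pmatrix},\quad
C=\begin{pmatrix}-1&10\\\sqrt2&-10\sqrt2\\0&-28\end{pmatrix}.
\]
Both eigenvalues of $BB^T$ exceed $100$.

Replacing $\mathbf a$ by $\mathbf a+C(BB^T)^{-1}B\mathbf y$ makes $N$ antisymmetric and changes $D$ only by a fixed finite matrix. Take the real part of the scalar product of (\ref{full}) with $U$ in these coordinates. This bounds $\|D^{1/2}U\|$ by a fixed multiple of $\|U\|$. Normalize $\|U\|=1$. Along a subsequence, $U$ then converges in $\ell^2\times\ell^2$ to some $U_0\ne0$. Dividing (\ref{full}) by $G$ shows that $\ep\Lambda$ tends to a number $i\omega$, with $\omega$ real and $\sigma NU_0=i\omega U_0$.

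\emph{Fast modes, $\omega\ne0$.} For the limit vector, $\xi\ne0$ is an eigenvector of $BB^T$ with eigenvalue $\omega^2>100$, and
\begin{equation}\label{fast}
\mathbf y=-\frac{\sigma B^T\xi}{i\omega},\qquad a_2=\frac{\sigma(10\xi_4-\xi_1)}{i\omega},\qquad a_3=-\sqrt2a_2,\qquad a_1=a_4=0 .
\end{equation}
Before passing to the limit, take the scalar product of the equation for $w'$ with $w'$. As $M(z^\circ)$ is real and antisymmetric, and $\Re\Lambda\ge0$,
\[
\langle D\hat y,\hat y\rangle\le|\langle M(Gz')w^\circ,\hat y\rangle| .
\]
We have $w^\circ=\sqrt2e_1+O(\ep)$ in $H^2$ and $M(e_1)e_1=M(e_4)e_1=0$. So the entries $Ga_1$ and $Ga_4$ of $Gz'$ contribute $O(|a_1|+|a_4|)$, which tends to zero. Hence $M(Gz')w^\circ\to-\sqrt2(5a_3e_2+7a_2e_3)$. In the limit, (\ref{fast}) gives
\[
|\xi_1|^2+64|\xi_4|^2\le\sqrt2\,|a_2|\,|5\sqrt2y_2-7y_3|=\frac{24}{\omega^2}\,|10\xi_4-\xi_1|\,|2\xi_1+7\xi_4| .
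\]
By the Cauchy--Schwarz inequality, the right side is at most the left side times
\[
0.24\,\sqrt{(1+100/64)(4+49/64)}<0.84 .
\]
This is impossible, since $\xi\ne0$.

\emph{Slow modes, $\omega=0$.} Let $\Pi$ project onto the kernel of $N$ along its range. By (\ref{full}), each component of $\Lambda\Pi U$ is bounded. Since $\Pi U\to U_0\ne0$, the eigenvalues $\Lambda$ are bounded. Then (\ref{full}) bounds $GB^T\xi$, and hence $(y_1,y_4)=G\xi$. Along a further subsequence we obtain a nonzero solution of (\ref{slow}) with $\Re\Lambda\ge0$. For $\sigma=-1$ the condition $\ell=0$ becomes in the limit
\[
-\tfrac12(A_1-\sqrt2)a_1+\tfrac{\sqrt2}4(a_2-y_2)-\tfrac18(a_3-y_3)+\tfrac1{16}A_4a_4=0,
\]
which is (\ref{con}). This contradicts Lemma \ref{L2}.
\end{proof}

To pass to the nonlinear equations we use the generalized principle of linearized stability \cite[Theorem 2.1]{PSZ}, in the following case. Let $\dot X=\Phi(X)$, where $\Phi$ is the sum of the diffusion operator from $H^1$ to $H^{-1}$ and a $C^1$ map from $\ell^2$ to $H^{-1}$. Suppose that:
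\begin{itemize}
\item the steady states near $X^\circ$ form a $C^1$ manifold whose tangent space is the kernel of $\Phi'(X^\circ)$;
\item zero is a semisimple eigenvalue of $\Phi'(X^\circ)$, and the rest of the spectrum has negative real part.
\end{itemize}
Then $X^\circ$ is stable in $\ell^2$, and every solution starting near it converges exponentially to a steady state. (The maximal $L_2$ regularity required in \cite{PSZ} holds because the diffusion operator is self-adjoint and negative.)

\begin{proof}[End of the proof of Theorem \ref{T2}]
Let $X^\circ=(z^\circ,w^\circ)$ and let $\Phi$ be the right side of (\ref{zw}). Lemma \ref{L3} gives the second hypothesis, since the eigenvalues in $H^{-1}$ and in $\ell^2$ coincide.

For the first, let $v$ span the kernel of $\Phi'(X^\circ)$. Write (\ref{id}) as $\ell_X(\Phi(X))=0$, where the functional $\ell_X$ depends continuously on $X$. The range of $\Phi'(X^\circ)$ is the kernel of $\ell_{X^\circ}$, and $\ell_{X^\circ}(v)\ne0$ because zero is a simple eigenvalue. By the implicit function theorem, the solutions $(X,c)$ of
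\[
\Phi(X)=cv
\]
near $(X^\circ,0)$ form a smooth curve tangent to $(v,0)$. Applying $\ell_X$ gives $c\,\ell_X(v)=0$, so $c=0$ on this curve. The nearby steady states thus form a curve tangent to $v$, and (b) follows.

Identity (\ref{id}) holds for all $f$, $\nu$ and $\eta$, so the same argument gives a curve of steady states for nearby parameters. The linearization changes by a small operator from $H^1$ to $H^{-1}$. It therefore keeps one simple eigenvalue near zero, and the rest of its spectrum stays in the left half plane. The simple eigenvalue is exactly zero, since the tangent to the curve is a null vector. This proves (c).
\end{proof}

\section{Conclusions}

The role that \cite{GC,G} assigned to the sign of the third invariant takes a strong form for steady flows. With a positive invariant no flow is a dynamo. With the alternating invariant and the usual shell spacings, every nonzero steady flow of finite enstrophy is a fast dynamo. The model thus has no steady counterpart of the planar or toroidal flows of the classical antidynamo theorems, which should be kept in mind when it is used to estimate dynamo thresholds.

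Nearly Alfv\'enic attractors exist for a fixed force at all small viscosities. In these states only a fraction $O(\nu^4)$ of the energy lies outside the two forced shells, so the cascade is suppressed. Their misalignment is also of order $\nu^4$, and no solution can maintain a smaller order.

Several questions remain open. We have not treated dynamo action by turbulent flows, or the intermittency exponents measured in \cite{G}. The basin of attraction and the open set of forces in Theorem \ref{T2} may shrink as $\nu\to0$. Whether typical solutions align under a generic constant force, as the simulations suggest, is not decided here.

\end{document}
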